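\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Regression Discontinuity Designs Robust to Two-Sided Manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In regression discontinuity designs, a continuous density of the running variable is known to imply identification when manipulation is one-sided. We give a necessary and sufficient condition for this implication and for its analogue under any finite set of density and balance tests. One-sidedness is indispensable for the usual density test, but it can be dropped once derivatives of the density are tested. In a model of retaking, if the direction of manipulation reverses at most $k$ times along latent ability, then continuity of the density and its first $k$ derivatives implies identification, and $k$ cannot be lowered. For Gaussian noise, we bound the bias by the observed jumps with the best constant and obtain confidence intervals of optimal order.

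\medskip\noindent\textit{Keywords:} Regression Discontinuity Design; Two-Sided Manipulation; Diagnostic Test
\end{abstract}

A regression discontinuity (RD) design is commonly defended by showing that the density of its running variable does not jump at the cutoff. \citet{IS} supply the assumption that this defense needs. Their main theorem states that a continuous density implies identification if manipulation is \textit{one-sided}, so that all sorting at the cutoff favors treatment. They also explain what goes wrong otherwise: units sorting into treatment can offset units sorting out of it.

Two questions remain. Is one-sidedness the weakest assumption that validates the test? And can any diagnostic validate a design in which manipulation runs both ways?

In this study, we answer both. Theorem \ref{thm.exact} gives the exact condition under which passing a given finite set of tests implies identification. For the density test alone, the condition is one-sidedness of net flows. For richer tests, it admits two-sided manipulation.

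For example, let an examination score be ability plus noise, and let a passing score place the student in an advanced class. Strong students who fail retake the examination to enter the class, and weak students who pass retake it to stay out. The two flows may leave the density continuous. However, the scores of strong students have a steeper density at the cutoff than those of weak students. Hence, flows that cancel in the level of the density cannot also cancel in its slope.

Theorem \ref{thm.order} turns this observation into a rule: \textit{each reversal in the direction of manipulation costs exactly one derivative}. The one-sided case has no reversal and needs no derivative. The rule holds for Gaussian, logistic, and exponential-family noise with unknown parameters, and we characterize all noise distributions for which it holds. With analytic noise and bounded ability, testing all derivatives handles arbitrarily many reversals.

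A sample cannot establish that a jump is exactly zero, so we also quantify the rule for Gaussian noise. With $k$ reversals, the bias is at most a constant times the $(k+1)$th root of the observed jumps, and we find the best constant (Theorem \ref{thm.bound}). With $s$ bounded derivatives, the shortest uniformly valid confidence intervals have length of order $n^{-(s-k)/\{(k+1)(2s+1)\}}$ when the jumps vanish (Theorem \ref{thm.ci}).

\section{Related literature and contributions}

Our first contribution concerns what diagnostic tests imply. \citet{HTV} identify the RD effect from a continuity condition, \citet{Lee} derives that condition from a model of latent types, and \citet{McC} proposes the density test. The closest results are those of \citet{IS} and of \citet{GRR}, whose bounds collapse to a point when the density is continuous. Both give sufficient conditions that rest on one-sidedness. \citet{CJM} and \citet{BCR} develop tests of density continuity itself, and \citet{CLPW} test the slope of the density in regression kink designs. We determine exactly when the null hypotheses of such tests imply identification.

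Our second contribution concerns two-sided manipulation. \citet{dL} modifies the density test to look for offsetting selection. In a model of treatment feedback, \citet{Hait} bounds the bias by the gross movement across the cutoff, which is a sensitivity parameter that the density jump cannot bound. We bound the gross movement by observable jumps. \citet{SS} restore identification using placebo variables, which we do not require. We borrow the view of the score as a noisy measure of ability from \citet{EIWW}, whose noise is exogenous; here, units react to the noise and discard draws they dislike.

The mathematical tools are classical: lexicographic separation \citep{HW}, Chebyshev systems \citep{KS}, the Korkin--Zolotarev theorem \citep[Chapter 3]{DL}, and two-point lower bounds for confidence intervals \citep{Low}.

\section{Exact conditions for diagnostic tests}\label{sec.exact}

We adopt the framework of \citet{IS}. The running variable is $R=MR^*(1)+(1-M)R^*(0)$, where $M\in\{0,1\}$ indicates manipulation and $R^*(1)$ and $R^*(0)$ are the scores with and without it. Treatment is $D=1\{R\ge c\}$ and the outcome is $Y=Y(D)$. One-sided limits are written with $c_+$ and $c_-$. The average effect at the cutoff is identified if
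\begin{equation}\label{eq.HTV}
E[Y(d)|R=c_-]=E[Y(d)|R=c_+],\qquad d\in\{0,1\}.
\end{equation}

Each unit has a latent type $T$. A \textit{model} is a set $\mathcal T$ of possible types, together with the law of $(M,R^*(0),R^*(1))$ for each type. It records which behaviors the researcher considers possible. Let $f(r|t)$ be the density of $R$ given $T=t$, and define
\[
J_j(t)=f^{(j)}(c_+|t)-f^{(j)}(c_-|t),\qquad q_d(r|t)=E[Y(d)|R=r,T=t]f(r|t).
\]
A type is an \textit{up-mover} if $J_0(t)>0$ and a \textit{down-mover} if $J_0(t)<0$. A \textit{population} from the model adds a distribution of types and potential outcomes. These are arbitrary, subject to the regularity conditions in Appendix \ref{apx.A} and the following requirement that types be fine enough.

\begin{assumption}[No offsetting within a type]\label{ass.type}
If $J_0(t)=0$, then $q_d(c_+|t)=q_d(c_-|t)$ for $d\in\{0,1\}$.
\end{assumption}

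This is automatic when the potential outcomes are functions of $T$, as in \citet{Lee}. Because $E[Y(d)|R=r]=E[q_d(r|T)]/f_R(r)$, dominated convergence gives
\begin{equation}\label{eq.nosort}
J_0(T)=0\text{ almost surely}\quad\Longrightarrow\quad\eqref{eq.HTV}.
\end{equation}

A \textit{diagnostic} is a function $Z:\mathcal T\to\mathbb R^p$ with first coordinate $J_0$, whose null hypothesis is $E[Z(T)]=0$. There are two leading cases.
\begin{itemize}
\item The \textit{density test of order $k$} has $Z=(J_0,\dots,J_k)$. Its null is that the observable jumps $\bar J_j=E[J_j(T)]=f_R^{(j)}(c_+)-f_R^{(j)}(c_-)$ vanish for $j\le k$. Order zero is the usual density test.
\item The joint density and balance test for covariates $W=W(T)$ has $Z(t)=J_0(t)(1,W(t))$.
\end{itemize}
A diagnostic \textit{certifies} a model if \eqref{eq.HTV} holds in every population from the model that satisfies its null. A \textit{cancellation} consists of distinct types $t_1,\dots,t_m$ and weights $\gamma_i>0$ such that $\sum_i\gamma_iZ(t_i)=0$ and $J_0(t_1)\ne0$.

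\begin{theorem}\label{thm.exact}
For any model and diagnostic, the following are equivalent.
\begin{enumerate}
\item[(a)] The diagnostic certifies the model.
\item[(b)] The model contains no cancellation.
\item[(c)] There are $\ell\le p$ vectors $\lambda_1,\dots,\lambda_\ell\in\mathbb R^p$ such that, for every type $t$, either the first nonzero entry of $(\lambda_1'Z(t),\dots,\lambda_\ell'Z(t))$ is positive, or all entries vanish and $J_0(t)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(a). Under the null, $\lambda_1'Z(T)$ is nonnegative with mean zero, so it vanishes almost surely. Then $\lambda_2'Z(T)$ is almost surely nonnegative with mean zero, and so on. Thus $J_0(T)=0$ almost surely, and \eqref{eq.nosort} applies.

(a)$\Rightarrow$(b). Given a cancellation, normalize its weights to sum to one and use them as the distribution of $T$. Set $Y(0)=Y(1)=1\{T=t_1\}$. The null holds, so $f_R(c_+)=f_R(c_-)$, and this value is positive because $J_0(t_1)\neq0$. Yet $E[Y(d)|R=r]$ jumps by $\gamma_1J_0(t_1)/f_R(c_+)\ne0$.

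(b)$\Rightarrow$(c). Let $C_0$ consist of all finite nonnegative combinations of the vectors $Z(t)$. By (b), $-Z(t)\notin C_0$ whenever $J_0(t)\neq0$. If a convex cone $C_{i-1}$ is not a linear subspace, the origin is not in its relative interior. By the supporting hyperplane theorem, some $\lambda_i$ is then nonnegative and not identically zero on $C_{i-1}$. Put $C_i=\{z\in C_{i-1}:\lambda_i'z=0\}$. The dimension falls at each step, so $C_\ell$ is a subspace for some $\ell\le p$. If the first $i-1$ entries in (c) vanish, then $Z(t)\in C_{i-1}$ and the $i$th entry is nonnegative. If all entries vanish, then $-Z(t)\in C_\ell\subset C_0$, so $J_0(t)=0$.
\end{proof}

Condition (c) is one-sidedness in a general sense: movers must lie on one side of the origin in the space of test statistics, whichever side of the cutoff they prefer. Condition (b) gives the following directly.

\begin{corollary}\label{cor.one}
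(i) The usual density test certifies a model if and only if the model does not contain both an up-mover and a down-mover. (ii) The joint density and balance test certifies a model if and only if the covariate values of up-movers and those of down-movers have disjoint convex hulls.
\end{corollary}

\begin{remark}\label{rem.IS}
The sufficiency in part (i) contains Theorems 1 and 2 of \citet{IS}. Let $T$ be their group indicator, which is constant in their Theorem 1. Write
\begin{equation}\label{eq.flows}
f(r|t)=f_{R^*(0)}(r|t)+a(r|t)-b(r|t),
\end{equation}
where the \textit{arrivals} $a$ and the \textit{departures} $b$ are the densities of $\{M=1,R^*(1)\in dr\}$ and $\{M=1,R^*(0)\in dr\}$. Call a term balanced if both it and its outcome-weighted versions are continuous at $c$. Under their assumptions, the first term is balanced, arrivals are balanced or absent below $c$, and departures are balanced or absent above $c$. Hence, both braces in
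\[
J_0(t)=\{a(c_+|t)-a(c_-|t)\}+\{b(c_-|t)-b(c_+|t)\}
\]
are nonnegative. If $J_0(t)=0$, each flow is balanced or tends to zero on both sides. This gives Assumption \ref{ass.type} when the mean outcomes of the flows are bounded near $c$.\footnote{Their proof implicitly uses such a bound when it replaces $E[Y(d)|R^*(0)=c_-,M=0]$ with $E[Y(d)|R^*(0)=c]$.} The necessity in part (i) shows that their restriction, read as one on net flows, cannot be weakened.
\end{remark}

\begin{example}
\citet{IS} illustrate failures of detection with notches on both sides and with bunches on both sides. Let the density of $R^*(0)$ be smooth. In the first case, suppose that arrivals are smooth and each mover departs from one side only, with a departure density that has a nonzero slope and rises toward the cutoff. Then $J_1(t)>0$ for movers of \textit{both} directions, and $J_1(t)=0$ for types who do not manipulate. Condition (c) holds with $\lambda_1=(0,1)$. Exchanging the roles of arrivals and departures gives the second case, with $\lambda_1=(0,-1)$. Thus, the test of order one certifies each of these models.
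\end{example}

\section{RD designs robust to two-sided manipulation}\label{sec.two}

We now derive low-level conditions for precise selection followed by an imprecise new draw, as in examination retakes and repeated elections. Below, ``smooth'' means having as many continuous derivatives as the test uses.

\begin{assumption}[Retaking]\label{ass.retake}
Each type has an ability $u(t)$ in a nondegenerate interval $I$. Given $T=t$, the score $R^*(0)$ has density $g(r|u(t))>0$, which is smooth in $r$ and, with its derivatives, continuous in $u$. The arrival density $a(r|t)$ is smooth across $c$.
\end{assumption}

Let $\pi(r|t)=P(M=1|R^*(0)=r,T=t)$ and $\delta(t)=\pi(c_-|t)-\pi(c_+|t)$. By \eqref{eq.flows}, $J_0(t)=\delta(t)g(c|u(t))$. The \textit{number of reversals} of a model is the supremum of the $m$ for which there are types $t_0,\dots,t_m$ with
\[
u(t_0)\le\dots\le u(t_m)\quad\text{and}\quad\delta(t_{i-1})\delta(t_i)<0\text{ for }i=1,\dots,m.
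\]
One-sided models have no reversal, and the advanced-class example has one. If an up-mover and a down-mover share an ability, the number is infinite. The researcher need not know where the reversals occur.

\subsection{The order of the test}

Selection is \textit{status-based} if $\pi(\cdot|t)$ is constant on each side of $c$ near $c$. This is natural when only treatment matters to a unit and its first score carries no news about the second. It implies
\begin{equation}\label{eq.jets}
(J_0(t),\dots,J_k(t))=\delta(t)\,v_k(u(t)),\qquad v_k(u)=\bigl(\partial_r^jg(c|u)\bigr)_{j=0}^k .
\end{equation}
A continuous map $v:I\to\mathbb R^{k+1}$ is a \textit{Chebyshev system} if its values at any $k+1$ distinct points are linearly independent.

\begin{theorem}\label{thm.order}
Consider models that satisfy Assumption \ref{ass.retake} with status-based selection.
\begin{enumerate}
\item[(i)] If $v_k$ is a Chebyshev system, the test of order $k$ certifies a model if and only if the model has at most $k$ reversals.
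\item[(ii)] For every $g$ and $k\geq1$, the test of order $k-1$ fails to certify some model with at most $k$ reversals. So does the test of order $k$ if $v_k$ is not a Chebyshev system.
\item[(iii)] Let $I$ be compact and $g(r|u)=g_0(r-u)$, where $g_0$ is any positive real-analytic density. For each $k$, there is a finite $N=N(g_0,I,c,k)$ such that the test of order $N$ certifies every model with at most $k$ reversals. Moreover, the null that $\bar J_j=0$ for all $j\ge0$ certifies a model if and only if no up-mover shares an ability with a down-mover.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{apx.A}.
\end{proof}

The test does not use $g$, and the Chebyshev condition is easy to verify. For $k=0$ it always holds. For $k=1$ it says that $\partial_r\log g(c|u)$ is strictly monotone in $u$, as it is for any strictly log-concave additive noise. It holds for every $k$ if the noise is Gaussian with any common variance, or more generally if $g(r|u)\propto g_1(r)e^{ur}$ with $g_1$ smooth. Indeed, $\partial_r^jg(c|u)/g(c|u)$ is then a polynomial of exact degree $j$ in $u$, which yields a Vandermonde determinant. The same argument covers logistic noise, with the logistic distribution function at $c-u$ in place of $u$.

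Selection may also respond to the margin. Call it \textit{fading} if $\pi(\cdot|t)$ is continuously differentiable on each side and $\pi'(c_-|t)\ge0\ge\pi'(c_+|t)$, so that closer results are weakly more likely to be retaken. For this larger class, the ordering of movers is decisive.

\begin{proposition}\label{prop.fade}
Let Assumption \ref{ass.retake} hold, and let $\partial_r\log g(r|u)$ be strictly increasing in $u$ for each $r$.
\begin{enumerate}
\item[(i)] If selection is fading and every up-mover has higher ability than every down-mover, the test of order one certifies the model.
\item[(ii)] For any $u_1\le u_2$, there is a population with fading selection, made of up-movers of ability $u_1$ and down-movers of ability $u_2$, in which $R$ has the same distribution as $R^*(0)$ and \eqref{eq.HTV} fails.
\end{enumerate}
\end{proposition}

In case (ii), no feature of the distribution of $R$ reveals the manipulation. Hence, the restriction on selection in Theorem \ref{thm.order} cannot simply be removed.

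\subsection{Bias and inference}

We next ask what small jumps imply. Let $\phi$ be the standard normal density. The location and the known scale of the noise are normalized.

\begin{assumption}\label{ass.gauss}
Assumption \ref{ass.retake} holds with $c=0$, $I=[-\bar u,\bar u]$, $g(r|u)=\phi(r-u)$, status-based selection, and at most $k$ reversals. The potential outcomes are functions of $T$ with values in $[0,1]$. The measure $\nu(A)=E[|J_0(T)|1\{u(T)\in A\}]$ has a density bounded by $L$.
\end{assumption}

The last condition holds if ability has a density bounded by $L\sqrt{2\pi}$. The total mass $S=E|J_0(T)|$ of $\nu$ is the \textit{gross} amount of sorting, whereas $\bar J_0$ is the net amount. For a polynomial $Q$, put $\langle Q\rangle=E[J_0(T)Q(u(T))]$. Because $\phi^{(j)}(-u)=H_j(u)\phi(u)$, where $H_j$ is the monic Hermite polynomial of degree $j$, \eqref{eq.jets} gives $\langle H_j\rangle=\bar J_j$. Thus,
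\[
\Gamma=\max_{0\le j\le k}\bigl|\bigl\langle(u-\bar u)^j(u+\bar u)^{k-j}\bigr\rangle\bigr|
\]
is a known Lipschitz function of $(\bar J_0,\dots,\bar J_k)$ that vanishes under the null. We compare the RD estimand with the effect on units just above the cutoff:
\[
\tau_{RD}=E[Y|R=0_+]-E[Y|R=0_-],\qquad\tau_+=E[Y(1)-Y(0)|R=0_+].
\]

\begin{theorem}\label{thm.bound}
Under Assumption \ref{ass.gauss},
\begin{equation}\label{eq.bound}
S\le4L\Bigl(\frac{\Gamma}{4L}\Bigr)^{1/(k+1)}\qquad\text{and}\qquad|\tau_{RD}-\tau_+|\le\frac{S+|\bar J_0|}{2f_R(0_+)}.
\end{equation}
For every $k$, $L$, $\bar u$, and sufficiently small $\Gamma>0$, some population attains equality in both.
\end{theorem}

The second inequality is elementary and parallels Proposition 3 of \citet{Hait}; the first makes it a bound in terms of observables. For $k=0$, the bias is at most $|\bar J_0|/f_R(0_+)$, which under upward manipulation is the always-assigned share of \citet{GRR}. For $k=1$ and a continuous density, it is at most $\sqrt{L|\bar J_1|}/f_R(0_+)$.

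For inference, fix an integer $s>k$ and $B>0$. Let $\mathcal P$ contain the populations satisfying Assumption \ref{ass.gauss} for which $f_R(0_\pm)\ge1/B$ and the functions $f_R(r)$ and $q(r)=E[Y|R=r]f_R(r)$ have continuous derivatives of orders $0,\dots,s$, bounded by $B$, on $[-1,0)$ and on $[0,1]$. An interval based on $n$ independent draws of $(Y,R)$ is \textit{honest} if it covers $\tau_+$ with probability at least $1-\alpha$ throughout $\mathcal P$.

\begin{theorem}\label{thm.ci}
Let $0<\alpha<1/2$. The constants $C_1,C_2>0$ below depend only on $(k,s,L,B,\bar u,\alpha)$.
\begin{enumerate}
\item[(i)] For every $n$, there is an honest interval whose expected length in each population of $\mathcal P$ is at most $C_1\{\Gamma+n^{-(s-k)/(2s+1)}\}^{1/(k+1)}$.
\item[(ii)] If $B$ is large enough, $\mathcal P$ contains a population without movers in which every honest interval has expected length at least $C_2\,n^{-(s-k)/\{(k+1)(2s+1)\}}$ for all large $n$.
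\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix \ref{apx.B}.

\section{Discussion for empirical practice}

\citet{IS} point to union elections as a design in which the density test may be uninformative, because either losing party can seek a new election. Let ability be the underlying support for the union. Suppose that closer results are weakly more likely to be rerun. Suppose also that, among narrow results, union defeats are rerun more often than union victories where support is strong, and the reverse holds where it is weak. With strictly log-concave noise and imprecise reruns, Proposition \ref{prop.fade} shows that a continuous density with a continuous slope implies identification. Whether this ordering is credible is an institutional question. Part (ii) of the proposition shows that it has to be asked.

Robustness to reversals has a statistical price. With $s=2$, the optimal length is of order $n^{-2/5}$ for one-sided manipulation but $n^{-1/10}$ for one reversal. An insignificant jump in the slope is therefore weak evidence by itself, and it is better to carry an upper confidence bound for $\Gamma$ through \eqref{eq.bound}. If observed covariates separate the two kinds of movers, Corollary \ref{cor.one} offers an alternative that involves no derivatives.

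\section{Conclusion}

Section \ref{sec.exact} characterizes the models in which passing a set of diagnostic tests implies identification. Section \ref{sec.two} shows that one-sidedness is the first step of a hierarchy in which $k$ reversals correspond to $k$ derivatives, and quantifies the bias and the cost of inference at each step.

Several limitations remain. The number of reversals, like one-sidedness, is a maintained assumption. The order $N$ in Theorem \ref{thm.order}(iii) is not explicit. Theorems \ref{thm.bound} and \ref{thm.ci} require Gaussian noise of known scale and a bound $L$. Finally, although \eqref{eq.bound} is attained, we do not claim that it gives the identified set for every distribution of the data.

\appendix
\section{Appendix. Regularity conditions and proofs on identification}\label{apx.A}

The type space is standard Borel and all functions of the type are measurable. Local conditions refer to one neighborhood of $c$, common to all types. On each side of $c$, the function $f(\cdot|t)$ is smooth, and it and the derivatives used by the test are bounded and have limits at $c$. In a population, $f_R(c_\pm)>0$ and $q_d(\cdot|t)$ has one-sided limits at $c$. Each of $f(r|t)$, its derivatives in use, $q_d(r|t)$, and (for balance tests) $W(t)f(r|t)$ is bounded near $c$ by an integrable function of $t$. Also, $Z(T)$ is integrable.

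\begin{lemma}\label{lem.cheb}
Let $v:I\to\mathbb R^{k+1}$ be a Chebyshev system. A model has at least $k+1$ reversals if and only if there are finitely many movers $t_i$, at least one, and weights $\gamma_i>0$ with $\sum_i\gamma_i\delta(t_i)v(u(t_i))=0$.
\end{lemma}

\begin{proof}
Both statements hold if opposite movers share an ability, so assume that they do not. For $u_0<\dots<u_{k+1}$, the vectors $v(u_i)$ satisfy one linear relation up to scale, namely
\[
\sum_i(-1)^iD_iv(u_i)=0,
\]
where $D_i$ is the determinant that omits $v(u_i)$. All $D_i$ have the same sign, because the determinant is continuous and nonzero on the connected set of increasing $(k+1)$-tuples. Given $k+1$ reversals, the weights $\gamma_i=|D_i/\delta(t_i)|$ therefore work.

Conversely, take a relation as stated. By Carath\'eodory's theorem for cones, the negative of its first term is a nonnegative combination of at most $k+1$ other terms. So we may assume that there are at most $k+2$ terms. Merge terms with equal ability; these have equal sign. Since any $k+1$ values of $v$ at distinct points are independent, exactly $k+2$ abilities remain. Their coefficients alternate in sign by the display.
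\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.order}]
(i) Combine \eqref{eq.jets}, Lemma \ref{lem.cheb}, and Theorem \ref{thm.exact}(b). Types with $\delta(t)=0$ contribute nothing to a cancellation.

(ii) At any $k+1$ distinct abilities, the vectors $v_{k-1}(u_i)\in\mathbb R^k$ are dependent. If $v_k$ is not a Chebyshev system, the vectors $v_k(u_i)$ are dependent at some $k+1$ distinct abilities. In either case, scale the coefficients $\delta_i$ of the relation into $[-1,1]$. Take $k+1$ types with abilities $u_i$, status-based selection with $\delta(t_i)=\delta_i$, and any smooth density for $R^*(1)$. This model has at most $k$ reversals and contains a cancellation.

(iii) We first show that the span $V$ of the functions $u\mapsto g_0^{(j)}(c-u)$, $j\ge0$, is dense in $C^k(I)$ for each $k$. Let a continuous linear functional $\Lambda$ on $C^k(I)$ annihilate $V$, and regard it as a compactly supported distribution. The function $(g_0*\Lambda)(r)=\Lambda(g_0(r-\cdot))$ is real-analytic, because $g_0$ extends holomorphically to a neighborhood of any compact interval. All its derivatives vanish at $c$, so it is zero. Taking Fourier transforms gives $\hat g_0\hat\Lambda=0$. Since $\hat g_0$ is continuous and $\hat g_0(0)=1$, the entire function $\hat\Lambda$ vanishes near zero. Hence $\Lambda$ annihilates all polynomials, and $\Lambda=0$. The Hahn--Banach theorem gives the claim.

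Choose $\zeta_0,\dots,\zeta_k\in V$ close to $1,u,\dots,u^k$ in $C^k(I)$. In terms of divided differences,
\[
\det\bigl(\zeta_j(u_i)\bigr)=\prod_{i<l}(u_l-u_i)\cdot\det\bigl(\zeta_j[u_0,\dots,u_i]\bigr).
\]
For the monomials, the last matrix is triangular with unit diagonal and bounded entries. A divided difference of order $i$ is bounded by the supremum of the $i$th derivative. Thus, if the approximation is close enough, the last determinant is nonzero for all distinct $u_0,\dots,u_k$, and $\zeta=(\zeta_0,\dots,\zeta_k)$ is a Chebyshev system. Let $N$ be the highest derivative of $g_0$ appearing in $\zeta$. As $\zeta$ is a linear image of $v_N$, a cancellation for the test of order $N$ gives a relation for $\zeta$. By Lemma \ref{lem.cheb}, this requires $k+1$ reversals.

For the last claim, put $\mu(A)=E[\delta(T)1\{u(T)\in A\}]$, so that $\bar J_j=\int g_0^{(j)}(c-u)\,\mu(du)$. If all these vanish, then $\mu=0$ because $V$ is dense in $C^0(I)$. Suppose that the abilities of up-movers and of down-movers form disjoint sets. These sets are analytic, so Lusin's separation theorem \citep[Theorem 14.7]{Kec} gives a Borel set $A$ containing the first and missing the second. Then $E|\delta(T)|=\mu(A)-\mu(I\setminus A)=0$, and \eqref{eq.nosort} applies. Conversely, opposite movers with equal ability, weighted by $1/|\delta|$, cancel at all orders. The population in the proof of Theorem \ref{thm.exact} then violates \eqref{eq.HTV}.
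\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.fade}]
(i) Let $\sigma(t)=\partial_r\log g(c|u(t))$. Differentiating $f=(1-\pi)g+a$ gives
\[
J_1(t)=\sigma(t)J_0(t)+g(c|u(t))\{\pi'(c_-|t)-\pi'(c_+|t)\}\ge\sigma(t)J_0(t).
\]
A cancellation would involve finitely many types, including both up-movers and down-movers. Choose $\sigma^*$ strictly between the values of $\sigma$ in these two groups. Then
\[
0=\sum_i\gamma_i\{J_1(t_i)-\sigma^*J_0(t_i)\}\ge\sum_i\gamma_i\{\sigma(t_i)-\sigma^*\}J_0(t_i)>0,
\]
a contradiction.

(ii) The ratio $\ell(r)=g(r|u_2)/g(r|u_1)$ is nondecreasing. Take two equally likely types with abilities $u_1$ and $u_2$ and, for small $\eta>0$,
\[
\pi(r|t_1)=\eta\,\ell(r)^{1/2}1\{r<c\},\qquad\pi(r|t_2)=\eta\,\ell(r)^{-1/2}1\{r\ge c\}.
\]
Selection is fading, $t_1$ is an up-mover, and $t_2$ is a down-mover. Total departures equal $(\eta/2)\sqrt{g(r|u_1)g(r|u_2)}$ for all $r$. Let both types draw $R^*(1)$ from the smooth density proportional to this function. Total arrivals then equal total departures, so $f_R=f_{R^*(0)}$. With $Y(0)=Y(1)=1\{T=t_1\}$, condition \eqref{eq.HTV} fails.
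\end{proof}

\section{Appendix. Proofs on bias and inference}\label{apx.B}

We use the Korkin--Zolotarev theorem in the following form \citep[Chapter 3]{DL}. On an interval of length $\varepsilon$, let $\omega$ be the sign of the Chebyshev polynomial of the second kind of degree $k$, rescaled to that interval, and let $\omega=0$ elsewhere. Then $\omega$ changes sign $k$ times, and
\begin{equation}\label{eq.KZ}
\int\omega Q=0\ \text{ if }\deg Q<k,\qquad\int\omega Q=4(\varepsilon/4)^{k+1}\ \text{ if $Q$ is monic of degree $k$}.
\end{equation}
In particular, the integral of $|Q|$ over the interval is at least $4(\varepsilon/4)^{k+1}$ for every such monic $Q$.

\begin{proof}[Proof of Theorem \ref{thm.bound}]
\textit{Step 1: locating the reversals.} We may assume $S>0$. Movers with equal ability have equal direction. Take a longest chain $u_0<\dots<u_m$ of movers' abilities with alternating directions, so $m\le k$. For $1\le i\le m$, let $x_i\in[u_{i-1},u_i]$ be the supremum of the abilities below $u_i$ that have the direction of $u_{i-1}$.

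A mover whose ability $w$ lies in $(x_i,u_i)$ has the direction of $u_i$, by the definition of $x_i$. The same is true if $w\in(u_i,x_{i+1})$. Otherwise we could lengthen the chain by inserting $w$ and an ability in $(w,u_{i+1})$ with the direction of $u_i$. Likewise, movers below $u_0$ or above $u_m$ have the direction of that endpoint.

Set $x_i=-\bar u$ for $m<i\le k$ and $Q(u)=\prod_{i=1}^k(u-x_i)$. Then $J_0(t)Q(u(t))$ has one weak sign over all types, so $\int|Q|\,d\nu=|\langle Q\rangle|$. Since $\langle Q\rangle$ is affine in each $x_i\in I$, its absolute value is maximized at a vertex of $I^k$. Hence $\int|Q|\,d\nu\le\Gamma$.

\textit{Step 2: gross sorting.} The function $F(u)=\nu((-\infty,u])/L$ is 1-Lipschitz and maps $\nu$ to $L$ times Lebesgue measure on $[0,S/L]$. By \eqref{eq.KZ},
\[
\Gamma\ge\int\prod_{i=1}^k|F(u)-F(x_i)|\,\nu(du)=L\int_0^{S/L}\prod_{i=1}^k|z-F(x_i)|\,dz\ge4L\Bigl(\frac{S}{4L}\Bigr)^{k+1}.
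\]

\textit{Step 3: bias.} With $m_\pm=E[Y(0)|R=0_\pm]$, we have $\tau_{RD}-\tau_+=m_+-m_-$ and
\[
f_R(0_+)(m_+-m_-)=E\bigl[(Y(0)-\tfrac12)J_0(T)\bigr]+(\tfrac12-m_-)\bar J_0 .
\]
The right side is at most $(S+|\bar J_0|)/2$ in absolute value.

\textit{Step 4: equality.} Fix a density $\rho$ on $I$ with $\rho\ge2L/\phi$ near zero, and an infinitely differentiable density $\psi$ supported in $[2,3]$. In the \textit{baseline}, ability has density $\rho$. Independently of ability, half of the units always manipulate and draw $R^*(1)$ from $\phi$, and the other half never manipulate.

For small $\varepsilon$, take $\omega$ on $(-\varepsilon/2,\varepsilon/2)$. From the second half, turn into movers a subpopulation whose abilities have subdensity $L|\omega(u)|/\phi(u)$. Those with $\omega(u)=1$ manipulate exactly when $R^*(0)<0$, and those with $\omega(u)=-1$ exactly when $R^*(0)\ge0$. Let all movers draw $R^*(1)$ from $\psi$. There are $k$ reversals, $\nu$ has density $L|\omega|$, and $\langle Q\rangle=L\int\omega Q$. Thus $S=L\varepsilon$, $\bar J_0\geq0$, and $\Gamma=4L(\varepsilon/4)^{k+1}$ by \eqref{eq.KZ}. Let both potential outcomes be the indicator of being an up-mover. Then $m_-=0$ and $f_R(0_+)m_+=(S+\bar J_0)/2$, so both inequalities are equalities.
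\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ci}]
Put $h=n^{-1/(2s+1)}$. Constants $C$ may change from line to line.

(i) For $j\le k$, choose a polynomial $K_j$ with $\int_0^1K_j(z)z^i\,dz=j!\,1\{i=j\}$ for $0\le i<s$. Estimate $f_R^{(j)}(0_+)$ by
\[
\frac1{nh^{j+1}}\sum_{i=1}^nK_j(R_i/h)1\{0\le R_i\le h\}.
\]
By Taylor's theorem, the bias is at most $Ch^{s-j}$. The variance is at most $C/(nh^{2j+1})=Ch^{2(s-j)}$. Estimate the left limits symmetrically, and $q(0_\pm)$ by inserting $Y_i$ in the sums. Form plug-in estimates $\hat\Gamma$ and $\hat\tau_{RD}$, truncating the denominators of the latter below at $1/B$. Uniformly over $\mathcal P$,
\[
E|\hat\Gamma-\Gamma|\le Ch^{s-k},\qquad E|\hat\tau_{RD}-\tau_{RD}|\le Ch^s .
\]
Since $|\bar J_0|\le S$, Theorem \ref{thm.bound} gives $|\tau_{RD}-\tau_+|\le4BL(\Gamma/4L)^{1/(k+1)}$. By Markov's inequality, for a large enough constant $C'$, the interval
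\[
\hat\tau_{RD}\pm\Bigl[C'h^s+4BL\Bigl(\frac{\hat\Gamma+C'h^{s-k}}{4L}\Bigr)^{1/(k+1)}\Bigr]
\]
is honest. Jensen's inequality gives the bound on its expected length.

(ii) Let $P_0$ be the baseline of Step 4 above, with $Y(0)$ and $Y(1)$ fair coin flips that are part of the type and independent of everything else. It has no movers, $\tau_+=0$, and $R$ has density $f^0=(\phi+\phi*\rho)/2$. Take $B$ large enough that $P_0$ satisfies the bounds defining $\mathcal P$ with slack.

Introduce the movers of Step 4 with $\varepsilon^{k+1}=\theta h^{s-k}$, where $\theta>0$ is a small constant. Their departure density is $b=b_+1\{r<0\}+b_-1\{r\ge0\}$, where
\[
b_\pm(r)=Le^{-r^2/2}\int_{\{\omega=\pm1\}}e^{ru}\,du.
\]
Let $\Delta=b_+-b_-$. Expanding $e^{ru}$ and using \eqref{eq.KZ} gives
\begin{equation}\label{eq.Delta}
|\Delta^{(j)}(r)|\le C\varepsilon^{k+1}|r|^{\max(k-j,0)},\qquad|r|\le1,\ j\le s.
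\end{equation}

We now choose arrivals that hide these departures. Let $\chi:\mathbb R\to[0,1]$ be infinitely differentiable, zero on $(-\infty,-1]$, and one on $[1,\infty)$. Put
\[
\tilde b(r)=\{1-\chi(r/h)\}b_+(r)+\chi(r/h)b_-(r),\qquad \xi=\tilde b-b=\{1\{r\ge0\}-\chi(r/h)\}\Delta(r).
\]
The function $\tilde b$ is smooth and nonnegative, and $\xi$ is supported in $[-h,h]$. By \eqref{eq.Delta} and the Leibniz rule, $|\xi^{(j)}|\le C\varepsilon^{k+1}h^{k-j}=C\theta h^{s-j}$ on each side of zero for $j\le s$.

Up-movers who manipulate have mass $\beta=\int_{-\infty}^0b_+$; let them draw $R^*(1)$ from $\psi$. Let all other manipulators draw it from the density proportional to
\[
\tilde a=\phi/2+\tilde b-\Bigl(\beta+\int\xi\Bigr)\psi .
\]
This function is smooth, and it is nonnegative for large $n$ because $\beta+\int\xi\to0$. Its integral is $1/2+\int_0^\infty b_-$, which is exactly the mass of those manipulators. Hence
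\[
f_R=(\phi*\rho)/2-b+\beta\psi+\tilde a=f^0+\xi-\Bigl(\int\xi\Bigr)\psi .
\]

Set $Y(0)=1$ for up-movers and leave all other potential outcomes as coin flips. Call this population $P_n$. Up-movers are always treated, so the observed $Y$ is a fair coin flip independent of $R$, as under $P_0$. Thus $q=f_R/2$, and $P_n\in\mathcal P$ for small $\theta$ and large $n$. Because $\omega=1$ on at least half of its interval,
\[
|\tau_+(P_n)|=\frac{b_+(0)}{2f_R(0_+)}\ge\frac{L\varepsilon}{4B}.
\]

The $\chi^2$ divergence between the laws of $(Y,R)$ under $P_n$ and $P_0$ is
\[
\int\frac{(f_R-f^0)^2}{f^0}\le C\theta^2h^{2s+1}=\frac{C\theta^2}{n}.
\]
So the total variation distance between the laws of the samples is at most $\frac12(e^{C\theta^2}-1)^{1/2}$, which is below $(1-2\alpha)/2$ for small $\theta$. Under $P_0$, an honest interval therefore contains both $0$ and $\tau_+(P_n)$ with probability at least $(1-2\alpha)/2$. Its expected length is at least $(1-2\alpha)L\varepsilon/(8B)$, where $\varepsilon=\theta^{1/(k+1)}n^{-(s-k)/\{(k+1)(2s+1)\}}$.
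\end{proof}

\end{document}
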